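\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{prop}{Proposition}
\newtheorem{assum}{Assumption}
\newtheorem{lem}{Lemma}
\def\bfZ{\mathbf{Z}}
\def\E{\mathbb{E}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\AD{\operatorname{AD-SCE}}
\def\ND{\operatorname{ND-SCE}}
\def\wt{\widetilde}

\title{Identifying causal effects in copula-based semi-competing risks models without cross-world independence or a pre-specified frailty}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Causal effects among always-diseased and never-diseased patients depend on the joint law of the event times under both treatments. Yu et al.\ (2024) identified these effects under cross-world independence given covariates. They relaxed that assumption through a shared frailty, but required its law to be fixed in advance. This article shows that the frailty law can be recovered from the data while the copula and the margins are also unknown, with no covariates and no regression model. For copulas whose density is analytic and positive at one corner, a non-degenerate frailty law is identified if and only if its values are not all integer multiples of a smallest value. The causal effects are then point identified. For a gamma frailty, the variance and the effects are identified over all copulas with a continuous density. If the variance is positive, the Clayton, Gumbel and Joe copulas are covered as well. Counterexamples show that identification fails when both the frailty law and a smooth copula are left free.
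\end{abstract}

\section{Introduction}

\subsection{Semi-competing risks data}
A patient treated for breast cancer may relapse and later die, or may die without a relapse. Write $T_1$ for the time to the non-terminal event and $T_2$ for the time to death. Follow-up continues after a relapse but ends at death, so the joint survival function of $(T_1,T_2)$ can be learned only on the wedge $t_1\le t_2$ (Fine et al., 2001). Treatments are hard to compare in this setting, because the patients who relapse under one treatment need not be those who relapse under the other.

\subsection{Frailty and copula models with semi-competing risks}
Association between event times is usually described by a copula or by a shared frailty. The two devices overlap, since a frailty acting on conditionally independent times generates an Archimedean copula (Marshall and Olkin, 1988; Oakes, 1989). Emura et al.\ (2017) and Peng et al.\ (2018) combined them for clustered data, where many patients share one frailty. When the frailty belongs to a single patient, it is much less clear that it can be told apart from the copula.

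The classical identification results for a frailty law use proportional covariate effects (Elbers and Ridder, 1982; Abbring and van den Berg, 2003), or durations that are independent given the frailty (Honor\'e, 1993). The closest results we know without either ingredient concern Archimax copulas, which arise when the conditional copula is of extreme-value type (Chatelain et al., 2020; Dietrich and Trutschnig, 2026). They use the special form of that class and take the whole copula as given.

\subsection{Causal inference under semi-competing risks}
Following the idea of principal stratification (Frangakis and Rubin, 2002), Nevo and Gorfine (2022) defined effects among patients who would have the disease under both treatments, or under neither. Without cross-world restrictions such effects can only be bounded; Semenova et al.\ (2026) and Chen et al.\ (2026) give recent sharp bounds for principal strata. Point identification has been obtained from illness-death models with a parametric frailty (Comment et al., 2019; Nevo and Gorfine, 2022; Zehavi et al., 2025).

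Our starting point is Yu et al.\ (2024). Their Proposition 1 identifies three stratum-specific effects when the outcomes under the two treatments are independent given the covariates. Their supplementary proposition allows a shared frailty, provided that its law and the copula family are pre-specified. They regard the frailty variance as unidentifiable and vary it in a sensitivity analysis.

We show that neither specification is needed. Within a non-parametric class of copulas that contains the Frank family of their application, we determine exactly which non-degenerate frailty laws are identified (Proposition \ref{p:main}). For a gamma frailty, continuity of the copula density is enough (Proposition \ref{p:gamma}). In both results cross-world independence becomes a special case that the data can refute. The price is a regularity condition on the copula, which Proposition 1 of Yu et al.\ does not need. Proposition \ref{p:limits} shows that some such condition is unavoidable.

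Section \ref{s:model} describes the model for one treatment arm. Section \ref{s:effects} defines the effects and states the results, and Section \ref{s:disc} discusses extensions and open questions. All proofs are in the Supplementary Material.

\section{Frailty-copula models for the bivariate survival function}\label{s:model}

A \emph{structure} $(\nu,C,\Lambda_1,\Lambda_2)$ consists of a law $\nu$ on $(0,\infty)$ with mean one and finite variance, an absolutely continuous copula $C$, and two increasing bijections $\Lambda_1,\Lambda_2$ of $[0,\infty)$. Given a frailty $\gamma\sim\nu$, the event times have survival function
\begin{equation}\label{e:cond}
D(s,t\mid\gamma)=K\{\gamma\Lambda_1(s),\gamma\Lambda_2(t)\},\qquad K(x,y)=C(e^{-x},e^{-y}).
\end{equation}
Averaging over $\gamma$ gives
\begin{equation}\label{e:marg}
D(s,t)=F\{\Lambda_1(s),\Lambda_2(t)\},\qquad F(x,y)=\int K(\gamma x,\gamma y)\,\nu(d\gamma).
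\end{equation}
Both margins of $F$ equal the Laplace transform $L(y)=\int e^{-\gamma y}\nu(d\gamma)$. We work with two classes of copulas.

\textbf{Analytic copulas.} For $M>1$ let $\Omega_M=\{w\in\mathbb C:|1-w|<M(1-|w|)\}$. This convex domain contains $[0,1)$ and shrinks to it as $M\downarrow1$. The class $\cA$ consists of the copulas whose density $c$ is continuous on $[0,1]^2$, satisfies $c(1,0)>0$, and extends from $[0,1)^2$ to a bounded holomorphic function on $\Omega_M^2$ for some $M>1$.

Every positive density that is real-analytic on a neighbourhood of the closed square qualifies. Examples are the independence copula, all Frank copulas and all Bernstein copulas with positive density. The last family is uniformly dense in the set of all copulas (Sancetta and Satchell, 2004). No symmetry or Archimedean form is required.

\textbf{Edge-regular copulas.} The class $\cB$ consists of the absolutely continuous copulas for which, for some $\theta\ge1$,
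\begin{equation}\label{e:R}
R_\theta(u,v)=\frac{v-C(u,v)}{(1-u)^\theta(1-v)^{1-\theta}\,v}
\end{equation}
is bounded on $(0,1)^2$ and has a limit $\rho(v)$ as $u\uparrow1$ for each $v$, with $\liminf_{v\uparrow1}\rho(v)>0$. This class contains every copula with a continuous density on $[0,1]^2$. It also contains the Gumbel and Joe copulas and the Clayton copulas with positive parameter (Section \ref{s:pgamma}).

Finally, let $\ell$ be the infimum of the support of $\nu$. We call $\nu$ \emph{harmonic} if $\ell>0$ and $\gamma/\ell$ is almost surely an integer. The degenerate law $\gamma\equiv1$ is harmonic. A law with any continuous component is not, and neither is a two-point law whose values have ratio $3/2$.

\section{Treatment effects}\label{s:effects}

\subsection{Observed data and potential outcomes}
Let $A\in\{0,1\}$ be the treatment, $\bfZ$ the baseline covariates, $W$ the censoring time, and $(T_1(a),T_2(a))$ the potential event times under treatment $a$. We observe $\mathcal O=(X,Y,\delta_1,\delta_2,A,\bfZ)$, where $X=\min(T_1,T_2,W)$, $Y=\min(T_2,W)$, $\delta_1=I(X=T_1)$ and $\delta_2=I(Y=T_2)$.

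\begin{assum}\label{a:1}
There is no interference, and $T_k=T_k(A)$ for $k=1,2$.
\end{assum}

\begin{assum}\label{a:2}
For $a=0,1$, $A\perp(T_1(a),T_2(a),W)\mid\bfZ$ and $W\perp(T_1(a),T_2(a))\mid\bfZ$. Almost surely $0<\Pr(A=1\mid\bfZ)<1$, and $\Pr(W>t\mid\bfZ)>0$ for all $t$ below some $\tau\in(0,\infty]$.
\end{assum}

\begin{assum}\label{a:3}
There is a frailty $\gamma$, with law $\nu$ given $\bfZ$, such that
$(T_1(0),T_2(0))\perp(T_1(1),T_2(1))\mid(\gamma,\bfZ)$. Given $(\gamma,\bfZ)$, the pair $(T_1(a),T_2(a))$ follows \eqref{e:cond} with a structure $(\nu,C^{(a)},\Lambda_1^{(a)},\Lambda_2^{(a)})$.
\end{assum}

Assumption \ref{a:3} is the frailty model of Yu et al.\ (their Assumptions 5--6) with nothing pre-specified. Taking $\gamma\equiv1$ gives their cross-world independence assumption. All parts of the structures may depend on $\bfZ$ in an arbitrary way, and $\bfZ$ may be constant. Conditions and conclusions about structures are understood for almost every value of $\bfZ$, which we omit from the notation.

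\subsection{Causal estimands}
The always-diseased stratum is $\mathrm{AD}=\{T_1(a)\le T_2(a),\ a=0,1\}$, and the never-diseased stratum is $\mathrm{ND}=\{T_1(a)\ge T_2(a),\ a=0,1\}$. We take both to have positive probability. The estimands are
\begin{align*}
\AD_k(t)&=\Pr\{T_k(1)\ge t\mid \mathrm{AD}\}-\Pr\{T_k(0)\ge t\mid \mathrm{AD}\},\quad k=1,2,\\
\ND_2(t)&=\Pr\{T_2(1)\ge t\mid \mathrm{ND}\}-\Pr\{T_2(0)\ge t\mid \mathrm{ND}\}.
\end{align*}
Conditionally on $(\gamma,\bfZ)$, let $\Pi^{(a)}$ be the probability that $T_1(a)\le T_2(a)$. Let $P_k^{(a)}(t)$ be the probability that this happens and $T_k(a)\ge t$, and let $\bar P^{(a)}(t)$ be the probability that it fails and $T_2(a)\ge t$. Ties have probability zero. Conditioning on $(\gamma,\bfZ)$ therefore gives the formulas of Yu et al.,
\begin{equation}\label{e:eff}
\begin{split}
\AD_k(t)&=\frac{\E[P_k^{(1)}(t)\Pi^{(0)}-P_k^{(0)}(t)\Pi^{(1)}]}{\E[\Pi^{(0)}\Pi^{(1)}]},\\
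\ND_2(t)&=\frac{\E[\bar P^{(1)}(t)(1-\Pi^{(0)})-\bar P^{(0)}(t)(1-\Pi^{(1)})]}{\E[(1-\Pi^{(0)})(1-\Pi^{(1)})]}.
\end{split}
\end{equation}
For $\gamma\equiv1$ these reduce to their Proposition 1. The question is whether the ingredients of \eqref{e:eff} are determined by the data when $\gamma$ is not constant.

A quantity is \emph{identified} in a model if every member of the model that reproduces the true law of $\mathcal O$ gives it the true value. The two strata involve the whole time axis, so our statements about these effects require $\tau=\infty$. The same requirement is implicit in Proposition 1 of Yu et al.

\subsection{Identification with an unknown frailty law}

\begin{prop}\label{p:main}
(Non-parametric identification) Consider the model given by Assumptions \ref{a:1}--\ref{a:3} with unknown $C^{(0)},C^{(1)}\in\cA$, unknown margins and unknown $\nu$.
\begin{enumerate}[(i)]
\item If the true $\nu$ is not harmonic, then for any $\tau>0$ the law $\nu$, both copulas, and all $\Lambda_k^{(a)}$ on $[0,\tau)$ are identified. If $\tau=\infty$, then $\AD_1$, $\AD_2$ and $\ND_2$ are identified by \eqref{e:eff}.
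\item If the true $\nu$ is harmonic, then a member of the model with $\gamma\equiv1$ produces the same law of $\mathcal O$.
\item In the submodel where $\nu$ is either degenerate or not harmonic, the conclusions of (i) always hold.
\end{enumerate}
In particular, a non-degenerate frailty law is identified if and only if it is not harmonic.
\end{prop}

In part (i) the competing members may have any frailty law, including the degenerate one. Part (iii) says that, for copulas in $\cA$, cross-world independence can be weakened to independence given a frailty of unknown law without losing point identification. It covers the Frank copula with gamma frailty used by Yu et al., so their variance parameter is identified.

With finite follow-up, part (i) still identifies the joint law of the four variables $\min\{T_k(a),\tau\}$. This suffices for effects within strata defined up to a horizon before $\tau$, such as those of Comment et al.\ (2019) and Zehavi et al.\ (2025).

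The proof looks at long-term survivors, whose frailty concentrates at $\ell$ (compare Abbring and van den Berg, 2007). An analytic copula contributes only integer powers of the conditional survival probability $e^{-\gamma\Lambda_2(t)}$. A non-harmonic frailty adds a term that is not an integer power of the observed survival probability, and the dependence of this term on the relapse time reveals the true time scale.

\subsection{Identification with a gamma frailty}
For a gamma frailty, the copula need not be analytic.

\begin{prop}\label{p:gamma}
(Unknown frailty variance) Suppose Assumptions \ref{a:1}--\ref{a:3} hold with $\tau=\infty$, the margins are unknown, and $\nu$ is a gamma law with unknown variance $\sigma$, where $\sigma=0$ means $\gamma\equiv1$. Then $\sigma$, $\AD_1$, $\AD_2$ and $\ND_2$ are identified in each of the following models:
\begin{enumerate}[(i)]
\item $\sigma>0$, and the copulas are unknown members of $\cB$;
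\item $\sigma\ge0$, and the copulas are unknown with continuous densities on $[0,1]^2$.
\end{enumerate}
When $\sigma>0$, the index $\theta$ of $C^{(a)}$ is also identified, and for every $s>0$
\begin{equation}\label{e:sigma}
\theta\sigma=\lim_{t\to\infty}\frac{\log\Pr(T_1\le s\mid T_2>t,A=a,\bfZ)}{\log\Pr(T_2>t\mid A=a,\bfZ)}.
\end{equation}
\end{prop}

Part (ii) contains Proposition 1 of Yu et al.\ for continuous copula densities as the case $\sigma=0$. Part (i) shows that, over all of $\cB$, at most one positive value of $\sigma$ is compatible with the law of the data.

\subsection{Limits of identification}
One would like a single result for every frailty law and every smooth copula. No such result holds.

\begin{prop}\label{p:limits}
(Failure of identification) Let $\bfZ$ be constant and $\tau=\infty$.
\begin{enumerate}[(i)]
\item For every non-degenerate $\nu$ there are two specifications satisfying Assumptions \ref{a:1}--\ref{a:3}, one with frailty law $\nu$ and independence copulas and one with $\gamma\equiv1$, that give the same law of $\mathcal O$ and different values of all three effects at every $t>0$. The copulas of the second belong to $\cA$ if $\nu$ is harmonic, and are Clayton copulas if $\nu$ is a gamma law.
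\item Let $\nu$ be uniform on $(0,2)$. There are two specifications with this frailty law, the same margins and positive $C^\infty$ copula densities on $[0,1]^2$, that give the same law of $\mathcal O$ and different values of all three effects at every $t$ outside a discrete set.
\end{enumerate}
\end{prop}

Thus every non-degenerate harmonic law is a real exception for the effects themselves. The value $\sigma=0$ cannot be added to Proposition \ref{p:gamma}(i). Analyticity in Proposition \ref{p:main} cannot be weakened to infinite differentiability, even when $\nu$ is known.

\section{Discussion}\label{s:disc}
The frailty of Yu et al.\ is shared across the two treatments, but it also acts on the two event times under each single treatment. That is why it can be learned. Conditional independence of the two worlds given $(\gamma,\bfZ)$ remains untestable. Our proofs use one arm at a time, so they also identify the two marginal laws when each arm has its own frailty, as in Nevo and Gorfine (2022). The dependence between two such frailties is not identified, and is the natural quantity to vary in a sensitivity analysis.

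We leave three questions open. (1) Our arguments use analytic continuation and limits in the tail, and we make no claim about rates of estimation. (2) For Clayton, Gumbel and Joe copulas we have treated only the gamma frailty. (3) The condition $c(1,0)>0$ is needed in our proof of Proposition \ref{p:main}(i) only when $\ell=0$, and we do not know whether it can be dropped.

\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}
Abbring, J. H. and van den Berg, G. J. (2003). The identifiability of the mixed proportional hazards competing risks model. \emph{J. R. Stat. Soc. B} 65, 701--710.

Abbring, J. H. and van den Berg, G. J. (2007). The unobserved heterogeneity distribution in duration analysis. \emph{Biometrika} 94, 87--99.

Chatelain, S., Foug\`eres, A.-L. and Ne\v{s}lehov\'a, J. G. (2020). Inference for Archimax copulas. \emph{Ann. Statist.} 48, 1025--1051.

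Chen, X., Harhay, M. O. and Li, F. (2026). Beyond principal ignorability: Nonparametric sensitivity bounds for principal stratification. arXiv:2606.01669.

Comment, L., Mealli, F., Haneuse, S. and Zigler, C. (2019). Survivor average causal effects for continuous time: a principal stratification approach to causal inference with semicompeting risks. arXiv:1902.09304.

Dietrich, N. and Trutschnig, W. (2026). Identifiability, convergence and nonparametric estimation of bivariate Archimax copulas. arXiv:2607.19087.

Elbers, C. and Ridder, G. (1982). True and spurious duration dependence: the identifiability of the proportional hazard model. \emph{Rev. Econ. Stud.} 49, 403--409.

Emura, T., Nakatochi, M., Murotani, K. and Rondeau, V. (2017). A joint frailty-copula model between tumour progression and death for meta-analysis. \emph{Stat. Methods Med. Res.} 26, 2649--2666.

Fine, J. P., Jiang, H. and Chappell, R. (2001). On semi-competing risks data. \emph{Biometrika} 88, 907--919.

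Frangakis, C. E. and Rubin, D. B. (2002). Principal stratification in causal inference. \emph{Biometrics} 58, 21--29.

Honor\'e, B. E. (1993). Identification results for duration models with multiple spells. \emph{Rev. Econ. Stud.} 60, 241--246.

Marshall, A. W. and Olkin, I. (1988). Families of multivariate distributions. \emph{J. Amer. Statist. Assoc.} 83, 834--841.

Nevo, D. and Gorfine, M. (2022). Causal inference for semi-competing risks data. \emph{Biostatistics} 23, 1115--1132.

Oakes, D. (1989). Bivariate survival models induced by frailties. \emph{J. Amer. Statist. Assoc.} 84, 487--493.

Peng, M., Xiang, L. and Wang, S. (2018). Semiparametric regression analysis of clustered survival data with semi-competing risks. \emph{Comput. Statist. Data Anal.} 124, 53--70.

Sancetta, A. and Satchell, S. (2004). The Bernstein copula and its applications to modeling and approximations of multivariate distributions. \emph{Econometric Theory} 20, 535--562.

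Semenova, V., Khandamiryan, G. and Korobka, Y. (2026). Efficient estimation of sharp bounds in a class of potential outcomes models. arXiv:2612.38350.

Yu, T., Peng, M., Cui, Y., Chen, E. and Chen, C. (2024). Exploring causal effects of hormone- and radio-treatments in an observational study of breast cancer using copula-based semi-competing risks models. arXiv:2407.01770.

Zehavi, T., Obolski, U., Chowers, M. and Nevo, D. (2025). Causal effects on non-terminal event time with application to antibiotic usage and future resistance. arXiv:2506.09624.
\par}

\clearpage
\setcounter{section}{0}
\renewcommand{\thesection}{S\arabic{section}}
\begin{center}{\Large\bf Supplementary Material}\end{center}

Section \ref{s:prelim} gives two elementary lemmas. Sections \ref{s:pmain} and \ref{s:pconv} prove Proposition \ref{p:main}, and Sections \ref{s:pgamma} and \ref{s:plim} prove Propositions \ref{p:gamma} and \ref{p:limits}. Until Section \ref{s:plim} we fix an arm $a$ and a value of $\bfZ$.

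\section{Preliminary lemmas}\label{s:prelim}

\begin{lem}\label{l:obs}
The law of $\mathcal O$ determines $D(s,t)$ for $0\le s\le t<\tau$. The values of $D(s,t)$ for $s\le t$ determine the law of $(\min(T_1,T_2),T_2,I(T_1\le T_2))$, and the same is true conditionally on $\gamma$.
\end{lem}

\begin{proof}
Given $A=a$ and $\bfZ$, the pair $(T_1,T_2)$ has survival function $D$ and is independent of $W$. The product-limit formula applied to $(Y,\delta_2)$ gives $D(0,t)$ for $t<\tau$. Then $D(s,t)=D(0,t)\Pr(X>s\mid Y>t)$ for $s\le t<\tau$.

Next, $\Pr\{\min(T_1,T_2)>s,\,T_2>t\}=D(s,\max(s,t))$. Given $\gamma$, a tie $T_1=T_2$ puts a pair with distribution function $C$ on the graph of a function, which is a null set. Hence $I(T_1\le T_2)=I\{\min(T_1,T_2)<T_2\}$ almost surely.
\end{proof}

\begin{lem}\label{l:tilt}
Let $\mu$ be a non-zero finite measure on $(0,\infty)$ whose support has infimum $m$. Put $\widehat\mu(y)=\int e^{-\gamma y}\mu(d\gamma)$ and $\mu_y(d\gamma)=e^{-\gamma y}\mu(d\gamma)/\widehat\mu(y)$. As $y\to\infty$, we have $y^{-1}\log\widehat\mu(y)\to-m$ and $e^{my}\widehat\mu(y)\to\mu(\{m\})$, and $\mu_y$ converges weakly to the point mass at $m$.
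\end{lem}

\begin{proof}
The second limit is dominated convergence. For $\eta>0$, $\widehat\mu(y)\ge\mu([m,m+\eta])e^{-(m+\eta)y}$, while the values $\gamma>m+2\eta$ contribute $O(e^{-(m+2\eta)y})$. This gives the other two.
\end{proof}

\section{Proof of Proposition \ref{p:main}(i) and (iii)}\label{s:pmain}

Take two structures with copulas in $\cA$ whose functions $D$ agree for $0\le s\le t<\tau$, and mark the second with a tilde. Put $g=\wt L^{-1}\circ L$. This is a real-analytic bijection of $(0,\infty)$ with $g'>0$ and $g(0+)=0$.

\begin{lem}\label{l:cont}
For $k=1,2$, $\wt\Lambda_k=g\circ\Lambda_k$ on $[0,\tau)$. Moreover,
\begin{equation}\label{e:key}
F(x,y)=\wt F\{g(x),g(y)\}\qquad\text{for all }x,y>0.
\end{equation}
\end{lem}

\begin{proof}
Integrating $c$ extends $C$ to a bounded holomorphic function on $\Omega_M^2$. Let $\Sigma=\{\zeta:|\zeta|<M\operatorname{Re}\zeta\}$. For $\zeta\in\Sigma$,
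\[
|1-e^{-\zeta}|\le|\zeta|\int_0^1e^{-r\operatorname{Re}\zeta}dr<M(1-|e^{-\zeta}|),
\]
so $e^{-\zeta}\in\Omega_M$. As $\Sigma$ is a cone, $K(\gamma x,\gamma y)$ is holomorphic on $\Sigma^2$ and bounded uniformly in $\gamma$. Hence $F$, and likewise $\wt F$, is real-analytic on $(0,\infty)^2$. Both are continuous on $[0,\infty)^2$.

Taking $s=0$ gives $\wt\Lambda_2=g\circ\Lambda_2$ on $[0,\tau)$. Now fix $s\in(0,\tau)$. The identity $F\{\Lambda_1(s),y\}=\wt F\{\wt\Lambda_1(s),g(y)\}$ holds for $y$ in an interval, hence for all $y>0$. Letting $y\downarrow0$ gives $\wt\Lambda_1(s)=g\{\Lambda_1(s)\}$. So for each $y$, \eqref{e:key} holds for $x$ in an interval, hence for all $x>0$.
\end{proof}

\begin{lem}\label{l:rigid}
If \eqref{e:key} holds and $\nu$ is not harmonic, then $g$ is linear.
\end{lem}

\begin{proof}
Limits below are taken as $y\to\infty$ with $x>0$ fixed, unless stated otherwise. Note that $g(y)\to\infty$.

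\emph{Step 1: behaviour of the copula at two edges.} Put $c_1(u)=\int_0^uc(u',0)\,du'$ and $\omega(x)=c_1(e^{-x})$. Cauchy's estimate in the second variable gives
\begin{equation}\label{e:edge}
C(u,v)=v\,c_1(u)+O(v^2)\qquad\text{uniformly on }[0,1]^2.
\end{equation}
The function $c_1$ is non-decreasing and is analytic on $[0,1)$, with $c_1(0)=0$ and $c_1(1)=1$. It is therefore strictly increasing and vanishes to finite order at $0$. So $\omega$ is Lipschitz, analytic and strictly decreasing from $1$ to $0$, and
\begin{equation}\label{e:fast}
\lim_{x\to\infty}\omega(\beta x)/\omega(x)=0\qquad\text{for every }\beta>1.
\end{equation}
The function $R=R_1$ in \eqref{e:R} is the average of $c$ over $[u,1]\times[0,v]$, so it extends continuously to $[0,1]^2$. Since $c(1,0)>0$, $R(1,\cdot)$ is bounded below by a positive constant. We have
\begin{equation}\label{e:gap}
L(y)-F(x,y)=\int(1-e^{-\gamma x})e^{-\gamma y}R(e^{-\gamma x},e^{-\gamma y})\,\nu(d\gamma).
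\end{equation}
If $\ell=0$, then \eqref{e:gap} and Lemma \ref{l:tilt} give $F(x,y)/L(y)\to1$. If $\ell>0$, then \eqref{e:edge} gives
\begin{equation}\label{e:ratio}
\frac{F(x,y)}{L(y)}=\int\omega(\gamma x)\,\nu_y(d\gamma)+O(e^{-\ell y})\longrightarrow\omega(\ell x)<1.
\end{equation}
By \eqref{e:key}, either $\ell=\wt\ell=0$ or both are positive.

\emph{Step 2: the case $\ell=\wt\ell=0$.} Let $\mu(d\gamma)=\gamma\nu(d\gamma)$. The function $\gamma^{-1}(1-e^{-\gamma x})R(e^{-\gamma x},v)$ is bounded, and tends to $xR(1,v)$ as $\gamma\downarrow0$, uniformly in $v$. By \eqref{e:gap} and Lemma \ref{l:tilt},
\[
\frac{L(y)-F(x,y)}{\widehat\mu(y)}=x\int R(1,e^{-\gamma y})\,\mu_y(d\gamma)+o(1).
\]
The integral is bounded away from zero, so $\{L(y)-F(x,y)\}/\{L(y)-F(1,y)\}\to x$. Computed from the second structure, the same limit is $g(x)/g(1)$. Hence $g$ is linear.

\emph{Step 3: normalization when $\ell,\wt\ell>0$.} Replace $\gamma$ by $\gamma/\ell$ and $\wt\gamma$ by $\wt\gamma/\wt\ell$. This replaces $g(x)$ by $\wt\ell g(x/\ell)$ and preserves \eqref{e:key}. The rest of this proof does not use the normalization of the means, so we may assume $\ell=\wt\ell=1$ and show that $g(x)=x$. Lemma \ref{l:tilt} applied to $L=\wt L\circ g$, together with \eqref{e:ratio}, gives
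\begin{equation}\label{e:first}
g(y)/y\to1,\qquad\omega=\wt\omega\circ g.
\end{equation}

\emph{Step 4: the point $1$ is not isolated in one of the two supports.} This step is symmetric in the two structures, so suppose it is not isolated for $\nu$. Then the support of $\mu(d\gamma)=(\gamma-1)\nu(d\gamma)$ has infimum $1$. By Lemma \ref{l:tilt}, $\varepsilon(y)=\widehat\mu(y)/L(y)$ satisfies $y^{-1}\log\varepsilon(y)\to0$. Since $\omega$ is Lipschitz, \eqref{e:ratio} gives
\begin{equation}\label{e:euler}
\begin{split}
\frac{F(x,y)}{L(y)}-\omega(x)&=\varepsilon(y)\int\frac{\omega(\gamma x)-\omega(x)}{\gamma-1}\,\mu_y(d\gamma)+O(e^{-y})\\
&=\varepsilon(y)\{x\omega'(x)+o(1)\}.
\end{split}
\end{equation}
Suppose $1$ were isolated for $\wt\nu$. Then \eqref{e:ratio} for the second structure and \eqref{e:first} would make the left side exponentially small in $y$. This is false whenever $\omega'(x)\ne0$. So \eqref{e:euler} holds for both structures, and at every such $x$,
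\[
\frac{\wt\varepsilon\{g(y)\}}{\varepsilon(y)}\longrightarrow\frac{x\omega'(x)}{g(x)\,\wt\omega'\{g(x)\}}=\frac{xg'(x)}{g(x)}.
\]
The left side does not involve $x$, and the zeros of $\omega'$ are isolated. So $xg'(x)/g(x)$ is constant and $g$ is a multiple of a power. By \eqref{e:first}, $g(x)=x$.

\emph{Step 5: the point $1$ is isolated in both supports.} Put $p_n=\nu(\{n\})$, so that $p_1>0$. Let $\nu^\circ$ be the restriction of $\nu$ to the non-integers. It is non-zero because $\nu$ is not harmonic. Let $\beta>1$ be the infimum of its support, and let $J(y)=\int e^{-\gamma y}\nu^\circ(d\gamma)$. The functions
\[
G(w)=\sum_{n\ge1}p_nw^n,\qquad H_x(w)=\sum_{n\ge1}p_nC(e^{-nx},w^n)
\]
are holomorphic near $0$ and vanish there, with $G'(0)=p_1$ and $H_x'(0)=p_1\omega(x)$. So $\Phi_x=H_x\circ G^{-1}$ is holomorphic near $0$, with $\Phi_x'(0)=\omega(x)$.

Write $q=L(y)=G(e^{-y})+J(y)$. By \eqref{e:edge} and Lemma \ref{l:tilt} in the first line, and the mean value theorem in the second,
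\begin{align*}
F(x,y)&=H_x(e^{-y})+J(y)\{\omega(\beta x)+o(1)\},\\
\Phi_x(q)&=H_x(e^{-y})+J(y)\{\omega(x)+o(1)\}.
\end{align*}
Hence, with $\Delta(x)=\omega(x)-\omega(\beta x)>0$,
\[
F(x,y)=\Phi_x(q)-J(y)\{\Delta(x)+o(1)\}.
\]
Since $q\sim p_1e^{-y}$, Lemma \ref{l:tilt} gives $J=q^{\beta+o(1)}$. It also gives $J=o(q^n)$ for every integer $n\le\beta$, because $\nu^\circ$ has no atom at an integer.

The same statements hold for the second structure at $(g(x),g(y))$, with the same $q$. Write $\wt J$ for $\wt J\{g(y)\}$, and put $\wt\Delta(x)=\wt\omega\{g(x)\}-\wt\omega\{\wt\beta g(x)\}>0$. If $\wt\nu$ is harmonic, set $\wt J=0$, $\wt\beta=\infty$ and $\wt\omega(\infty)=0$. Then \eqref{e:key} becomes
\begin{equation}\label{e:cmp}
\Phi_x(q)-\wt\Phi_{g(x)}(q)=J\{\Delta(x)+o(1)\}-\wt J\{\wt\Delta(x)+o(1)\}.
\end{equation}
Let $n$ be the integer part of $\min(\beta,\wt\beta)$. The right side of \eqref{e:cmp} is $o(q^n)$. The left side is a convergent power series in $q$, so it is $O(q^{n+1})$, which is $o(J+\wt J)$. Dividing \eqref{e:cmp} by $J+\wt J$ shows that $\wt J$ is not identically zero and that
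\[
\wt J/J\longrightarrow\Delta(x)/\wt\Delta(x)\in(0,\infty).
\]
It follows that $\wt\beta=\beta$ and that $\Delta/\wt\Delta$ is constant. By \eqref{e:fast} and \eqref{e:first}, both $\Delta(x)$ and $\wt\Delta(x)$ are asymptotic to $\omega(x)$ as $x\to\infty$, so the constant is $1$. Therefore
\[
\wt\omega\{g(\beta x)\}=\omega(\beta x)=\wt\omega\{\beta g(x)\},
\]
and so $g(\beta x)=\beta g(x)$. We iterate this scaling relation, a device familiar from Elbers and Ridder (1982). By \eqref{e:first}, $g(x)=\beta^{-j}g(\beta^jx)\to x$ as $j\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:main}(i) and (iii)]
By Lemma \ref{l:obs}, two members with the same law of $\mathcal O$ satisfy the hypothesis of this section in each arm. If either frailty law is not harmonic, Lemma \ref{l:rigid} shows that $g$ is linear. Both laws have mean one, so $g$ is the identity. If both laws are degenerate, $g$ is the identity by definition. In either case $\wt\nu=\nu$, and Lemma \ref{l:cont} gives $\wt F=F$ and $\wt\Lambda_k=\Lambda_k$ on $[0,\tau)$.

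To recover the copula, fix $x,y>0$ and put $d(r)=(K-\wt K)(e^rx,e^ry)$ for real $r$. Two copulas differ at $(u,v)$ by at most $\min(u,1-u)$, so $d(r)=O(e^{-|r|})$. The Fourier transform of $d$ is therefore analytic in a strip around the real axis. Since $F=\wt F$, we have $\int d(r+\log\gamma)\,\nu(d\gamma)=0$ for all $r$. The characteristic function of $\log\gamma$ is non-zero near the origin, so the transform of $d$ vanishes on an interval, and hence everywhere. Thus $d=0$ and $\wt C=C$. When $\tau=\infty$, every term of \eqref{e:eff} is now determined.
\end{proof}

\section{Proof of Proposition \ref{p:main}(ii)}\label{s:pconv}

For any structure define
\begin{equation}\label{e:star}
C^*(u,v)=F\{L^{-1}(u),L^{-1}(v)\},\qquad\Lambda_k^*=-\log(L\circ\Lambda_k).
\end{equation}
The structure with $\gamma\equiv1$, copula $C^*$ and margins $\Lambda_k^*$ has the same $D$. Use it in both arms, and keep the law of $(\bfZ,A,W)$ and the independences in Assumption \ref{a:2}. This reproduces the law of $\mathcal O$. It remains to show that $C^*\in\cA$ when $C\in\cA$ and $\gamma=\ell N$ for an integer-valued $N$.

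Let $p_n=\Pr(N=n)$ and $G(w)=\E w^N$. Here $p_1>0$ and $\E N^2<\infty$. Since $C^*\{G(u),G(v)\}=\E\,C(u^N,v^N)$, the density of $C^*$ satisfies
\begin{equation}\label{e:dens}
c^*\{G(u),G(v)\}=\frac{\sum_nn^2p_n(uv)^{n-1}c(u^n,v^n)}{G'(u)G'(v)}.
\end{equation}
As $G'\ge p_1$ on $[0,1]$, $c^*$ is continuous on $[0,1]^2$ and $c^*(1,0)>0$. The domain $\Omega_M$ is closed under powers, because $|1-w^n|\le|1-w|\sum_{j<n}|w|^j$. So the numerator of \eqref{e:dens} is bounded and holomorphic on $\Omega_M^2$. It suffices to find $M,M'>1$ such that $|G'|\ge p_1/2$ on $\Omega_M$ and $G^{-1}$ extends holomorphically from $\Omega_{M'}$ into $\Omega_M$.

For $|w|\le1$, let $d(w)$ be the distance from $w$ to $[0,1]$, and let $\psi(w)=|w|+|1-w|-1$. Then
\[
d(w)^2\le2|1-w|\,\psi(w),\qquad\psi(w)\le2d(w).
\]
For the first inequality, use $\psi\ge|1-w|-(1-\operatorname{Re}w)$ when $\operatorname{Re}w\ge0$, and $\psi\ge|w|=d$ otherwise. The second holds because $\psi$ is $2$-Lipschitz and vanishes on $[0,1]$. Since $\Omega_M=\{\psi(w)<(1-1/M)|1-w|\}$,
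\begin{equation}\label{e:geom}
\begin{split}
d(w)^2&<2(1-1/M)|1-w|^2\quad\text{in }\Omega_M,\\
d(w)&\ge\tfrac12(1-1/M)|1-w|\quad\text{on }\partial\Omega_M.
\end{split}
\end{equation}
The derivative $G'$ is continuous on the closed unit disc. By \eqref{e:geom} we may decrease $M$ until $\operatorname{Re}G'\ge p_1/2$ on $\overline\Omega_M$. On this convex set,
\[
\tfrac12p_1|w-w'|\le|G(w)-G(w')|\le(\E N)\,|w-w'|.
\]
In particular $G$ is injective there. It maps $[0,1]$ onto itself and fixes both endpoints. So for $w\in\partial\Omega_M$,
\[
d\{G(w)\}\ge\eta\,|1-G(w)|,\qquad\eta=\frac{p_1(1-1/M)}{4\E N}.
\]
Choose $M'$ with $2(1-1/M')<\eta^2$. By \eqref{e:geom}, $\Omega_{M'}$ misses $G(\partial\Omega_M)$, which contains the boundary of the open set $G(\Omega_M)$. Since $\Omega_{M'}$ is connected and contains $G(0)=0$, it lies in $G(\Omega_M)$. This gives the required extension of $G^{-1}$. \qed

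\section{Proof of Proposition \ref{p:gamma}}\label{s:pgamma}

\textbf{Members of $\cB$.} If $c$ is continuous on $[0,1]^2$, then $R_1$ is an average of $c$, and $\rho(v)=v^{-1}\int_0^vc(1,v')\,dv'\to1$ as $v\uparrow1$. So $C\in\cB$.

Next let $C$ be Archimedean with a convex generator $\phi$ that is twice continuously differentiable on $(0,1)$. Suppose $|\phi'(v)|\sim b(1-v)^{\theta-1}$ as $v\uparrow1$, where $b>0$, and $\liminf_{v\downarrow0}v|\phi'(v)|>0$. The Clayton, Gumbel and Joe generators named in Section \ref{s:model} have these properties. Convexity gives $v-C(u,v)\le\phi(u)/|\phi'(v)|$, and the ratio of the two sides tends to one as $u\uparrow1$. Also $\phi(u)\sim b(1-u)^\theta/\theta$. Hence $R_\theta$ is bounded for $u\ge1/2$, and $\rho(v)\to1/\theta$ as $v\uparrow1$. For $u<1/2$ we have $R_\theta\le2^\theta$. So $C\in\cB$.

\medskip
\textbf{Proof of (i).} Put $\alpha=1/\sigma$, so that $L(y)=(1+\sigma y)^{-\alpha}$. By Lemma \ref{l:obs}, $D(0,t)$ and $V(s,t)=D(0,t)-D(s,t)$ are identified for $s\le t$. From \eqref{e:R},
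\begin{equation}\label{e:gap2}
L(y)-F(x,y)=\int(1-e^{-\gamma x})^\theta(1-e^{-\gamma y})^{1-\theta}e^{-\gamma y}R_\theta(e^{-\gamma x},e^{-\gamma y})\,\nu(d\gamma).
\end{equation}

\emph{Step 1: late deaths.} Substitute $r=\gamma y$ in \eqref{e:gap2}. Since $y(1-e^{-rx/y})\le rx$, dominated convergence gives $y^{\alpha+\theta}\{L(y)-F(x,y)\}\to Bx^\theta$ as $y\to\infty$, where
\[
B=\frac{\alpha^\alpha}{\Gamma(\alpha)}\int_0^\infty r^{\alpha+\theta-1}(1-e^{-r})^{1-\theta}e^{-r}\rho(e^{-r})\,dr\in(0,\infty).
\]
This proves \eqref{e:sigma} and identifies $\theta\sigma$. It also identifies
\[
m(s)=\lim_{t\to\infty}\frac{V(s,t)}{V(1,t)}=\left\{\frac{\Lambda_1(s)}{\Lambda_1(1)}\right\}^\theta.
\]

\emph{Step 2: early relapses.} Letting $x\downarrow0$ in \eqref{e:gap2} gives $x^{-\theta}\{L(y)-F(x,y)\}\to Q(y)$, where
\[
y^{\theta-1}Q(y)=\int\gamma\left(\frac{\gamma y}{1-e^{-\gamma y}}\right)^{\theta-1}e^{-\gamma y}\rho(e^{-\gamma y})\,\nu(d\gamma).
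\]
The right side is bounded. By Fatou's lemma it is also bounded away from zero as $y\downarrow0$. The function
\[
Q^*(t)=\lim_{s\downarrow0}V(s,t)/m(s)=\Lambda_1(1)^\theta Q\{\Lambda_2(t)\}
\]
is identified. Since $1-L(y)\sim y$ as $y\downarrow0$,
\[
1-\theta=\lim_{t\downarrow0}\frac{\log Q^*(t)}{\log\{1-D(0,t)\}}.
\]
So $\theta$ and $\sigma$ are identified, and with them $\Lambda_2=L^{-1}\{D(0,\cdot)\}$ and $\Lambda_1^0=\Lambda_1/\Lambda_1(1)=m^{1/\theta}$.

\emph{Step 3: removing the frailty.} Fix $0<s<t$. For $r$ near $1$, define $s_r$ and $t_r$ by $\Lambda_1^0(s_r)=r\Lambda_1^0(s)$ and $\Lambda_2(t_r)=r\Lambda_2(t)$. These times are identified, and $s_r<t_r$ by continuity. By \eqref{e:cond},
\[
D(s_r,t_r)=\int D(s,t\mid r\gamma)\,\nu(d\gamma)=\frac{(\alpha/r)^\alpha}{\Gamma(\alpha)}\int_0^\infty D(s,t\mid\gamma)\,\gamma^{\alpha-1}e^{-\alpha\gamma/r}\,d\gamma.
\]
A Laplace transform known on an interval determines its continuous integrand. So $D(s,t\mid\gamma)$ is identified for all $\gamma>0$ and $0<s<t$, and by continuity for $0\le s\le t$. Lemma \ref{l:obs} and \eqref{e:eff} now identify the effects.

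\medskip
\textbf{Proof of (ii).} If $\sigma>0$, Step 1 gives $D(s,t)/D(0,t)\to1$ as $t\to\infty$, for every $s$. If $\sigma=0$, continuity of $c$ shows that the limit is $\int_0^uc(u',0)\,du'$ with $u=e^{-\Lambda_1(s)}$, which is below one for large $s$. So the data determine whether $\sigma=0$. If $\sigma>0$, part (i) applies. If $\sigma=0$, then $D(s,t\mid\gamma)=D(s,t)$, and Lemma \ref{l:obs} and \eqref{e:eff} apply directly. \qed

\section{Proof of Proposition \ref{p:limits}}\label{s:plim}

Let $A$ and $W$ be independent of each other and of all other variables, with $W$ unbounded. By Lemma \ref{l:obs}, two specifications whose functions $D$ agree for $s\le t$ in both arms then have the same law of $\mathcal O$. They also have the same values of $\E\Pi^{(a)}$, $\E P_k^{(a)}(t)$ and $\E\bar P^{(a)}(t)$.

In arm $1$ take the independence copula and $\Lambda_1(t)=\Lambda_2(t)=t$. Then $\Pi^{(1)}=1/2$ and
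\[
2P_1^{(1)}(t)=2\bar P^{(1)}(t)=e^{-2\gamma t},\qquad2P_2^{(1)}(t)=2e^{-\gamma t}-e^{-2\gamma t}.
\]
For $t>0$ these functions are strictly decreasing in $\gamma$. Formula \eqref{e:eff} becomes
\begin{equation}\label{e:ex}
\begin{split}
\AD_k(t)&=\frac{2\E[P_k^{(1)}(t)\Pi^{(0)}]-\E P_k^{(0)}(t)}{\E\Pi^{(0)}},\\
\ND_2(t)&=\frac{2\E[\bar P^{(1)}(t)(1-\Pi^{(0)})]-\E\bar P^{(0)}(t)}{1-\E\Pi^{(0)}}.
\end{split}
\end{equation}
In arm $0$ take $\Lambda_1(t)=t^2$ and $\Lambda_2(t)=t$. If $(E_1,E_2)$ has the survival function $K$ of this arm, then $\Pi^{(0)}(\gamma)=\Pr(\gamma E_1\le E_2^2)$.

\medskip
\textbf{Proof of (i).} Use the independence copula in arm $0$ too, so that $\Pi^{(0)}$ is strictly decreasing in $\gamma$. Let the second specification be given by \eqref{e:star}. Its effects are obtained from \eqref{e:ex} by replacing the expectation of each product with the product of the expectations. The effects of the first specification minus those of the second are therefore
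\[
\frac{2\operatorname{Cov}\{P_k^{(1)}(t),\Pi^{(0)}\}}{\E\Pi^{(0)}}>0,\qquad-\frac{2\operatorname{Cov}\{\bar P^{(1)}(t),\Pi^{(0)}\}}{1-\E\Pi^{(0)}}<0.
\]
The signs hold because two strictly decreasing functions of a non-degenerate variable have positive covariance. For harmonic $\nu$, $C^*\in\cA$ by Section \ref{s:pconv}. For gamma $\nu$, $C^*(u,v)=(u^{-\sigma}+v^{-\sigma}-1)^{-1/\sigma}$ is a Clayton copula.

\medskip
\textbf{Proof of (ii).} In arm $0$ the wedge $s\le t$ corresponds to $x\le y^2$. Choose a smooth function $b\ge0$, not identically zero, with compact support in $\{y>0,\ x>y^2\}$. Define $k$ by
\[
k(2x,2y)=b+x\,\partial_xb+y\,\partial_yb,
\]
and put $K_\epsilon(x,y)=e^{-x-y}+\epsilon k(x,y)$. Since $k$ has compact support in the open quadrant, for small $\epsilon$ this comes from a copula with a positive $C^\infty$ density on $[0,1]^2$. Moreover,
\[
\frac12\int_0^2k(\gamma x,\gamma y)\,d\gamma=\int_0^1\frac{d}{dr}\{r\,b(rx,ry)\}\,dr=b(x,y).
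\]
So $F$ changes by $\epsilon b$, which vanishes on the wedge, and the law of $\mathcal O$ does not depend on $\epsilon$.

The probability $\Pi^{(0)}(\gamma)$ changes by $\epsilon\pi(\gamma)$, where
\[
\pi(\gamma)=-\int_0^\infty(\partial_xk)(x,\sqrt{\gamma x})\,dx.
\]
The support of $k$ lies in $\{y^2<2x\}$. Substituting $\gamma=y^2/x$ and integrating by parts, first in $x$ and then in the definition of $k$, gives
\[
\int_0^2\gamma\pi(\gamma)\,d\gamma=-4\iint k\,\frac{y^3}{x^3}\,dx\,dy=16\iint b\,\frac{y^3}{x^3}\,dx\,dy>0.
\]
So the continuous function $\pi$ is not identically zero on $(0,2)$.

By \eqref{e:ex}, for $\epsilon\ne0$ each effect changes by a non-zero multiple of $\E[e^{-2\gamma t}\pi(\gamma)]$ or of $\E[(2e^{-\gamma t}-e^{-2\gamma t})\pi(\gamma)]$. These are entire functions of $t$. For $n\ge2$, their $n$th Taylor coefficients are non-zero multiples of $\E[\gamma^n\pi(\gamma)]$. By the Weierstrass approximation theorem these moments cannot all vanish. Each change is therefore non-zero outside a discrete set of $t$. \qed

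\end{document}
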